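# Simulation by Finite-State Reordering of Letter-to-Letter Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transducer simulates another up to reordering if every input can be permuted so that the two outputs become permutations of each other. Abu Nassar and Almagor proved this decidable when the permutations act inside consecutive rounds of some unknown length. We ask when the reordering can be carried out by a finite-state machine, and find that the stronger machines give the decidable problem.

If any regularity-preserving function performs the reordering, then so does a streaming string transducer that only appends to its registers. Deciding whether one exists is coNEXP-complete. For one-way machines, with or without lookahead, existence is undecidable. So is simulation within sliding windows of unknown width. We also prove that uniform round simulation with an unknown round length is undecidable, which solves an open problem of Abu Nassar and Almagor.

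The positive result makes it decidable whether a jumping automaton needs only boundedly many head reversals. It also extends to a dichotomy for partial commutation: the existence of a finite-state reordering is decidable exactly for transitive independence relations.

## 1. Introduction

A reactive system and its abstraction often perform the same actions in different orders. To verify the system through the abstraction, one needs a notion of simulation that tolerates this. Abu Nassar and Almagor [AA23] proposed *round simulation*: inputs and outputs are cut into rounds of length $k$, and letters may be permuted within each round. They showed that one can decide whether a suitable $k$ exists.

Rounds are only one way to restrict a reordering, and [AA23] raises three questions about others. What happens when all rounds must use the same permutation? What happens when rounds are replaced by a sliding window? And can the reordering, which explains to a designer why the abstraction is sound, be computed by a simple machine such as a bimachine or a streaming string transducer?

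**Example 1.1.** A client alternates between a request $a$ and a payment $b$. An idealized server expects all requests first and all payments afterwards. The required reordering sends $(ab)^n$ to $a^nb^n$. No rounds or windows suffice for it. Yet a machine with two registers computes it, by collecting the $a$'s in one register and the $b$'s in the other.

We therefore drop the rounds and ask whether *some* machine of a given kind performs the reordering. No bound on the machine is given. The answers, together with those for rounds and windows, are as follows.

| Reordering | Existence problem |
|---|---|
| Within rounds of some length | decidable [AA23] |
| By a streaming or two-way transducer, or any regularity-preserving function | coNEXP-complete (Theorem 4.1) |
| By a sequential transducer or a bimachine, or within windows of some width | undecidable (Theorem 5.1) |
| Within rounds of some length, by one permutation for all rounds | undecidable (Theorem 6.1) |

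The second row is our main result. All the classes of functions in it reorder exactly the same pairs of systems, and a machine can be synthesized whenever one exists. The two undecidability results already hold for process symmetry of a single transducer, which is the application that motivated [AA23].

The main result has two further consequences. Almagor, Dafni and Salgado [ADS25] decide whether the cost of a jumping automaton is bounded by a given number, and raise the problem of whether some bound exists. We solve this problem for their reversal semantics (Corollary 4.6). We also determine the partial commutation relations for which finite-state reordering is decidable (Theorem 7.1).

### Related Work

Without any restriction on the reordering, the problem is inclusion of Parikh images, which Haase and Hofman proved coNEXP-complete [HH16]. That problem differs from ours (Example 3.2), but our lower bound adapts their encoding of equations by pairs of letters. Our upper bound uses the quantifier elimination of [HKMMZ24]. Counting simple cycles up to a threshold and modulo a period is familiar from regular separability of Parikh automata [CCLP17].

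Inclusion of transducers up to resynchronization is studied in [FJLW16, KM20], where only the timing of the output changes. The existence of a regular resynchronizer is undecidable [KM20], as is bounded universality of one-counter nets [ABHT20]. As in such proofs, we let an automaton point out an error in a computation. The additional difficulty here is that the reordering may move the instructions themselves.

Unrestricted inclusion modulo partial commutation is decidable exactly in the transitive case [AH89], with undecidability going back to [Iba78]. Theorem 7.1 finds the same boundary when a finite-state witness is required.

### Paper Organization

Section 2 fixes notation and Section 3 defines the problems. Section 4 proves the main result. Sections 5 and 6 treat windows and uniform rounds, and Section 7 treats partial commutation. Section 8 lists open questions.

## 2. Preliminaries

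**Words and automata.** We write $\mathfrak P(u)$ for the Parikh vector of $u$, and $u\sim v$ if $\mathfrak P(u)=\mathfrak P(v)$. A run of an NFA is a word over its transitions. Its *support* is the set of transitions it uses. A *cycle* is a nonempty run from a state, its *root*, back to that state, with no other repetition of states.

**Transducers.** A *transducer* $\mathcal T$ is a complete deterministic automaton over $\Sigma_I$ whose states carry labels from $\Sigma_O$. Its output $\mathcal T(x)$ lists the labels of the states entered while reading $x$.

**Word functions.** A partial function on words is *sequential* if a deterministic one-way machine computes it, writing a word on each transition and at the end of the input. It is *rational* if a nondeterministic such machine, or equivalently a bimachine, computes it. It is *regular* if a copyless streaming string transducer (SST), or equivalently a deterministic two-way transducer, computes it [EH01, AČ10]. A function or relation is *continuous* if preimages of regular languages under it are regular.

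Each of these four classes of functions is contained in the next. Polyregular functions are also continuous [Boj18]. Regular functions are closed under composition [CJ77], and every rational relation contains a rational function with the same domain [Eil74].

An *append-only SST* is a DFA with finitely many registers, initially empty. Each transition appends a fixed word to each register. Each accepting state outputs a fixed concatenation of constant words and distinct registers.

**Presburger arithmetic.** We use four facts.

- (P1) An existential formula can be turned into a quantifier-free one, with congruences, in exponential time [HKMMZ24].
- (P2) Whether an existential formula defines an infinite set is in NP (see [HKMMZ24, Section 3]).
- (P3) Validity of sentences $\forall x\,\exists\boldsymbol y\,\varphi$, with one variable $x$ and quantifier-free $\varphi$, is coNEXP-hard [Grä89]; see also [Haa14].
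- (P4) If $\varphi(x,\boldsymbol y)$ has a solution for a given $x$, it has one with entries at most $2^{\mathrm{poly}(|\varphi|)}(x+1)$ [GS78].

**Counter machines.** A two-counter machine $\mathcal M$ has a finite set $\Delta$ of instructions. Each leads from one control state to another, and increments, decrements or zero-tests one counter. An instruction $t$ has an effect $\delta(t)=(\delta_1(t),\delta_2(t))$. It is *enabled* at $\boldsymbol e\in\mathbb N^2$ unless it decrements a counter that is zero or zero-tests one that is positive.

A *path* is a sequence of instructions that follows the control graph from the initial state. It is *legal* if every instruction is enabled at the total effect of its predecessors. The machine is *bounded* if the total effects of its legal paths are bounded. Boundedness is undecidable, since halting is undecidable [Min67] and can be decided for bounded machines. By adding a parity bit to the control, we assume that consecutive instructions on a path are distinct.

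## 3. Simulation by Reordering

Let $\mathcal T_1,\mathcal T_2$ be transducers over the same alphabets. Let $\Lambda\subseteq\Sigma_I^*$ be a regular set of relevant inputs, given by an NFA. When $\Lambda$ is not mentioned, it is $\Sigma_I^*$.

**Definition 3.1.** A *simulation mapping* from $\mathcal T_1$ to $\mathcal T_2$ on $\Lambda$ is a function $f:\Lambda\to\Sigma_I^*$ such that $f(x)\sim x$ and $\mathcal T_2(f(x))\sim\mathcal T_1(x)$ for all $x\in\Lambda$. We say that $\mathcal T_2$ *stream-simulates* $\mathcal T_1$ on $\Lambda$ if some such mapping is regular.

The same question can be asked of two regular languages: can each word of the first be permuted into the second?

**Example 3.2 (A reordering need not be finite-state).** Every word of $(ab)^*c^*$ has a permutation in $(ac)^*(a^*+c^*)b^*$. Any function choosing such permutations maps $(ab)^nc^m$ into $(ac)^*a^*b^*$ exactly when $m\le n$. Hence no such function is continuous.

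**Windows.** Two words are within *displacement* $k$ if one is obtained from the other by moving each letter at most $k$ positions. We say that $\mathcal T_2$ *$k$-window simulates* $\mathcal T_1$ if there is a simulation mapping $f$ that keeps both $x,f(x)$ and $\mathcal T_1(x),\mathcal T_2(f(x))$ within displacement $k$.

The *discrepancy* of words $u\sim v$ is the maximum of $\|\mathfrak P(u')-\mathfrak P(v')\|_1$ over prefixes $u'$ of $u$ and $v'$ of $v$ of equal length. Displacement $k$ implies discrepancy at most $2k$.

**Rounds.** We recall the definitions of [AA23]. Cut two words of equal length, divisible by $k$, into rounds of length $k$. There are three modes of equivalence, each implying the next.

- In mode $\mathsf u$ (uniform), one permutation $\tau$ of the offsets $0,\dots,k-1$ turns every round of the first word $x$ into the corresponding round of the second. We then write the second word as $\tau(x)$.
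- In mode $\ell$, corresponding rounds are permutations of each other.
- In mode $\mathsf s$, where letters are sets of signals, each signal occurs equally often in corresponding rounds.

We write $\mathcal T_1\prec_k^{\mu,\mu'}\mathcal T_2$ if every $x$ of length divisible by $k$ has a $\mu$-equivalent $x'$ such that $\mathcal T_1(x)$ and $\mathcal T_2(x')$ are $\mu'$-equivalent. The permutations may depend on $x$. By grouping rounds, the relation for $k$ implies the relation for every multiple of $k$.

**Remark 3.3.** For fixed $k$, the pairs $(x,x')$ that witness $\prec_k^{\ell,\ell}$ are recognized by an automaton that reads one round of each word at a time. They form a rational relation, so a bimachine can always compute $x'$ from $x$.

**Process symmetry.** Let the input and output letters be subsets of a set $\mathcal P=\{1,\dots,m\}$ of processes. For a permutation $\pi$ of $\mathcal P$, the renamed transducer is $\mathcal T^\pi(x)=\pi(\mathcal T(\pi^{-1}(x)))$. For any notion of simulation, $\mathcal T$ is *symmetric* if it simulates every $\mathcal T^\pi$. Renaming shows that every $\mathcal T^\pi$ then simulates $\mathcal T$, so the two are *equivalent*.

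In the *existential* problems for windows and rounds, we ask whether a suitable $k$ exists.

## 4. Deciding Stream Simulation

**Theorem 4.1.** *For transducers $\mathcal T_1,\mathcal T_2$ and an NFA $\Lambda$, the following are equivalent.*

1. *There is a continuous simulation mapping from $\mathcal T_1$ to $\mathcal T_2$ on $\Lambda$.*
2. *There is a regular one.*
3. *There is one computed by an append-only SST.*

*Deciding whether they hold is coNEXP-complete. If they hold, an append-only SST can be computed.*

### 4.1. Intuitive Overview

A finite-state machine cannot remember how often its input has traversed a cycle. It must therefore account for the letters of a frequent cycle as they arrive, and spend them on cycles of the target automaton. This is possible when the letter counts of the frequent cycle lie in the cone spanned by the cycles of the target run.

We show that this condition is necessary even for continuous mappings. Conversely, when it holds, Dickson's lemma reduces all inputs to finitely many templates, and an SST can follow all of them at once. The condition is expressible in Presburger arithmetic, which gives the algorithm.

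### 4.2. Proof of the Characterization

We work with NFAs $\mathcal A$ and $\mathcal B$ whose transitions have weights in $\mathbb N^d$. The weight $w(\rho)$ of a run is the sum of the weights of its transitions. We assume that all accepting runs on one word have the same weight, which we call the weight of the word. A *matching* is a relation in $L(\mathcal A)\times L(\mathcal B)$ with domain $L(\mathcal A)$ that relates only words of equal weight.

For Theorem 4.1, $\mathcal A$ is the product of $\Lambda$ and $\mathcal T_1$, and $\mathcal B$ is $\mathcal T_2$ with all states accepting. A transition that reads $a$ and outputs $o$ has weight $(\mathfrak P(a),\mathfrak P(o))$. Simulation mappings are then exactly the matchings that are functions. For two languages, a transition that reads $a$ has weight $\mathfrak P(a)$.

For a set $D$ of transitions, let $\operatorname{cone}(D)$ consist of the nonnegative rational combinations of weights of cycles within $D$. A cycle is *$K$-heavy* in a run $\rho$ if each of its transitions occurs at least $K$ times in $\rho$. A run $\sigma$ of $\mathcal B$ with support $D$ *$K$-covers* a run $\rho$ of $\mathcal A$ if

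$$w(\sigma)=w(\rho)\qquad\text{and}\qquad w(c)\in\operatorname{cone}(D)\ \text{ for every $K$-heavy cycle $c$ of $\rho$.}$$

A $K$-cover is also a $(K+1)$-cover. Let $\mathrm{Cover}(K)$ be the statement that every accepting run of $\mathcal A$ is $K$-covered by an accepting run of $\mathcal B$.

**Lemma 4.2.** *Let $h$ be a morphism from words to a finite monoid, applied to runs through their labels. There are $K,N\ge1$ such that every run $\rho$ of $\mathcal A$ can be rearranged into a run $\rho'$, with the same endpoints and transition counts, that has the following property. For every $K$-heavy cycle $c$ of $\rho$, we can write $\rho'=\alpha c^N\beta$ with $h(\alpha c^{nN}\beta)=h(\rho')$ for all $n\ge1$.*

*Proof.* Choose $N$ so that all $N$-th powers in the monoid are idempotent. Let $K=NC+1$, where $C$ is the number of cycles of $\mathcal A$. Remove $N$ copies of every $K$-heavy cycle from the multiset of transitions of $\rho$. This changes neither the support nor the difference between in-degree and out-degree at any state. By Euler's theorem, the remaining transitions form a run with the same endpoints. That run visits the root of every heavy cycle $c$, so we may insert $c^N$ there. ∎

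**Lemma 4.3.** *Suppose that for infinitely many $n$, some run of $\mathcal B$ with support $D$ has weight $\boldsymbol b+n\boldsymbol v$. Then $\boldsymbol v\in\operatorname{cone}(D)$.*

*Proof.* Each such run decomposes into cycles within $D$ and a path of bounded length. Dividing by $n$ shows that $\boldsymbol v$ is a limit of points of $\operatorname{cone}(D)$. A finitely generated rational cone contains its rational limit points. ∎

**Lemma 4.4.** *For every $K$ there is an append-only SST $g$ that reads runs of $\mathcal A$, such that:*

1. *$g$ is defined on every run that is $K$-covered by an accepting run of $\mathcal B$;*
2. *whenever $g(\rho)$ is defined, it is an accepting run of $\mathcal B$ with weight $w(\rho)$.*

*Proof.* While reading $\rho$, maintain a path $\lambda$ without repeated states. Append each new transition to $\lambda$. If it closes a cycle $c$, erase $c$ and increase a counter $n_c$. At the end,

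$$w(\rho)=w(\lambda)+\textstyle\sum_c n_c\,w(c).$$

Choose $N\ge1$ such that, whenever $w(c)\in\operatorname{cone}(D)$, the vector $Nw(c)$ is the total weight of a list $\gamma_{c,D}$ of cycles within $D$. Repetitions in the list are allowed. Such an $N$ exists because there are finitely many pairs $(c,D)$.

A *template* $(\lambda,F,\boldsymbol n^0,\sigma^0)$ consists of a path $\lambda$, a set $F$ of cycles of $\mathcal A$, a vector $\boldsymbol n^0$ of counter values, and an accepting run $\sigma^0$ of $\mathcal B$. Writing $D$ for the support of $\sigma^0$, we require

$$w(\sigma^0)=w(\lambda)+\textstyle\sum_c n^0_c\,w(c)\qquad\text{and}\qquad w(c)\in\operatorname{cone}(D)\ \text{ for } c\in F.$$

A run *fits* the template if its final path is $\lambda$, its counters satisfy $n_c=n_c^0$ for $c\notin F$, and $n_c=n_c^0+m_cN$ with $m_c\in\mathbb N$ for $c\in F$. In that case, for each $c\in F$ and each entry $z$ of $\gamma_{c,D}$, insert $z^{m_c}$ into $\sigma^0$ at a visit to the root of $z$. The result is an accepting run of weight $w(\rho)$.

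We claim that finitely many templates suffice. Let $\rho$ be $K$-covered by an accepting run with support $D$, and put $F=\{c:n_c\ge K\}$. The cycles of $F$ are $K$-heavy, so their weights lie in $\operatorname{cone}(D)$. Classify such runs by $\lambda$, $F$, $D$, the values $n_c$ for $c\notin F$, and the residues $n_c\bmod N$ for $c\in F$. There are finitely many classes. By Dickson's lemma, the counter vectors in each class have finitely many minimal elements. Each minimal vector, together with a covering run of support $D$, gives a template. Every run of the class fits one of these.

The SST stores $\lambda$, and stores each $n_c$ modulo $N$ and up to a threshold above all the values $n_c^0$. It has a register for every template, every $c\in F$ and every entry $z$ of $\gamma_{c,D}$. It appends $z$ to this register whenever $n_c$ reaches $n_c^0+jN$ with $j\ge1$. At the end it selects the first template that the input fits, and outputs $\sigma^0$ with the corresponding registers inserted. ∎

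**Proposition 4.5.** *If there is a continuous matching, then $\mathrm{Cover}(K)$ holds for some $K$. If $\mathrm{Cover}(K)$ holds, then some regular function is a matching. If $\mathcal A$ is also deterministic, this function is computed by an append-only SST.*

*Proof.* Let $R$ be a continuous matching. For each set $D$ of transitions of $\mathcal B$, the language $V_D$ of words that have an accepting run with support $D$ is regular. Let $h$ recognize all the languages $R^{-1}(V_D)$, and take $K,N$ from Lemma 4.2.

Consider an accepting run $\rho$ of $\mathcal A$ and its rearrangement $\rho'$. The label of $\rho'$ is matched with the label of an accepting run $\sigma$ of $\mathcal B$. Let $D$ be the support of $\sigma$. We have $w(\sigma)=w(\rho)$. For a $K$-heavy cycle $c$, the labels of all the runs $\alpha c^{nN}\beta$ lie in $R^{-1}(V_D)$. Hence $\mathcal B$ has runs with support $D$ and weight $w(\rho)+(n-1)Nw(c)$ for all $n\ge1$. By Lemma 4.3, $w(c)\in\operatorname{cone}(D)$. Thus $\sigma$ $K$-covers $\rho$.

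Now assume $\mathrm{Cover}(K)$. Choose an accepting run of $\mathcal A$ by a rational function, apply the SST of Lemma 4.4, and output the label of the result. This composition is regular. If $\mathcal A$ is deterministic, the SST can follow the run by itself. ∎

The implications (3)⇒(2)⇒(1) of Theorem 4.1 are immediate. For (1)⇒(3), determinize $\Lambda$ and apply Proposition 4.5. To compute the SST, enumerate templates until every accepting run fits one of them. This stopping condition is an inclusion of regular languages.

### 4.3. Complexity

**Upper bound.** By Proposition 4.5, applied without determinizing $\Lambda$, there is no regular mapping exactly when $\mathrm{Cover}(K)$ fails for every $K$. By monotonicity, this is the same as failing for infinitely many $K$.

For each set $D$, the weights of the accepting runs of $\mathcal B$ with support $D$ are defined by an existential formula of polynomial size. It states the flow equations; connectivity depends only on $D$ and the endpoints. By (P1), we compute an equivalent quantifier-free formula $\varphi_D$ in exponential time. In the same way, let $\mathrm{Run}(\boldsymbol x)$ be an existential formula, of at most exponential size, saying that $\boldsymbol x$ lists the transition counts of an accepting run of $\mathcal A$. Then $\mathrm{Cover}(K)$ fails if and only if

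$$\exists\boldsymbol x\ \Big[\mathrm{Run}(\boldsymbol x)\wedge\bigvee_{H}\Big(\bigwedge_{e\in H}x_e\ge K\ \wedge\bigwedge_{D:\ \operatorname{cone}(H)\subseteq\operatorname{cone}(D)}\neg\varphi_D(w(\boldsymbol x))\Big)\Big],\tag{1}$$

where $H$ ranges over sets of transitions of $\mathcal A$. Indeed, enlarging $H$ only removes conjuncts $\neg\varphi_D$, so we may take for $H$ all transitions used at least $K$ times.

Cone inclusions are decided in exponential time by listing the cycles and solving linear programs. So (1) is an existential formula that can be built in exponential time. By (P2), deciding whether it holds for infinitely many $K$ is in NEXP.

**Lower bound.** We reduce from (P3). Using auxiliary variables, assume that $\varphi$ is a positive Boolean combination of linear equations whose coefficients are natural numbers written in unary. By (P4), there is a polynomially bounded $s$ with the following property. If $\varphi(x,\boldsymbol y)$ is solvable for a given $x$, it has a solution at which both sides of every equation are at most $2^s(x+1)$. Let

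$$\psi=\bigwedge_{i<s}\big(z_i=2z_{i+1}\vee z_i=2z_{i+1}+1\big)\ \wedge\ \big(z_s=0\vee(z_s=x+1\wedge\varphi)\big),$$

and let $C$ be its largest constant term. Note that $\psi$ forces $z_s=\lfloor z_0/2^s\rfloor$. The given sentence is therefore valid if and only if, for every $n$, the formula $\psi$ has a solution with $z_0=n$ at which all sides of all equations are at most $n+C$. When $z_s=0$, take $x$ and $\boldsymbol y$ to be zero.

Take a letter $\diamond$, and letters $e^+,e^-$ for each occurrence $e$ of an equation in $\psi$. Let $u_0$ contain $C$ copies of each $e^+$ and each $e^-$, and let $u_1$ contain every letter once. We build an NFA $\mathcal N$ of polynomial size that reads three segments.

1. It reads $e^+$ and $e^-$ as many times as the constant terms of the left and right sides of $e$ prescribe.
2. For each variable, it loops on a word that contains $e^+$ and $e^-$ according to the coefficients of that variable on the two sides of each $e$. The word for $z_0$ also contains one $\diamond$.
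3. It traverses $\psi$. At a disjunction it chooses one disjunct and waives all equations of the other. It reads $(e^+e^-)^*$ for an enforced equation and $(e^+)^*(e^-)^*$ for a waived one.

A permutation of $u_0u_1^n$ is accepted exactly when $\psi$ has a solution as above. So the sentence is valid if and only if every word of $u_0u_1^*$ has a permutation in $L(\mathcal N)$.

Next we remove the nondeterminism. Let $\mathcal N$ have states $1,\dots,r$ and one initial state. Add letters $d_1,\dots,d_r,\dashv$, and put $\eta(a)=a\,d_1\cdots d_r$. A partial DFA $\mathcal N'$ simulates an $a$-transition into state $j$ by reading $a$, then $d_j$, then the other $d_i$ in increasing order. From an accepting state it may read $\dashv$, after which it has no transitions.

Let $\Lambda=\eta(u_0)\eta(u_1)^*{\dashv}$. Let $\mathcal T_1$ always output $\top$, and let $\mathcal T_2$ output $\top$ until $\mathcal N'$ blocks and $\bot$ from then on. A simulation mapping on $\Lambda$ exists if and only if the sentence is valid.

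It remains to show that, if a mapping exists, then a regular one exists. The automaton $\mathcal A$ has a single cycle up to rotation. For each $n$, choose a run $\sigma_n$ of $\mathcal B$ with the weight of the input that traverses this cycle $n$ times. By Lemma 4.3, every support that occurs for infinitely many $n$ has the weight of the cycle in its cone. The other supports account for finitely many $n$, and $\mathrm{Cover}(K)$ holds for any $K$ exceeding these. This completes the proof of Theorem 4.1. ∎

### 4.4. Bounded Reversals in Jumping Automata

A jumping automaton is an NFA that may read the positions of its input in any order. It accepts the commutative closure $J$ of its ordinary language. The *reversal cost* of a word in $J$ is the least number of times the head changes direction in an accepting order. For every NFA and every $k$, the words of cost at most $k$ form a regular language [ADS25].

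**Corollary 4.6.** *It is decidable whether the reversal cost of a jumping automaton is bounded.*

*Proof.* Let $\mathcal B$ be the automaton. If the cost is bounded, then $J$ is regular. Regularity of $J$ is decidable [GS66]. If it holds, a DFA $\mathcal A$ for $J$ can be found by enumerating commutative DFAs and comparing Parikh images. We claim that the cost is bounded if and only if $\mathrm{Cover}(K)$ holds for some $K$, which is decidable by Section 4.3.

Suppose the cost is at most $k$. Relate $u\in J$ to every $v\in L(\mathcal B)$ that can be read from $u$ with at most $k$ reversals. This matching is continuous, by the regularity result above applied to intersections of $L(\mathcal B)$ with regular languages. Proposition 4.5 gives $\mathrm{Cover}(K)$.

For the converse, say that $v$ is obtained from $u$ in *$p$ passes* if $u$ splits into $p$ subsequences whose concatenation is $v$. This takes at most $2p$ reversals. Numbers of passes multiply under composition and add under concatenation. We show that the outputs in Lemma 4.4 need boundedly many passes, identifying runs with their labels.

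After a cycle $c$ is erased, $\lambda$ ends in the root of $c$ and has no transition leaving that root. The next erased copy of $c$ is therefore read entirely afterwards. So the input is a shuffle of the final path and the words $c^{n_c}$. In boundedly many passes we can separate it into a permutation of $\sigma^0$ and the words $(c^N)^{m_c}$ for $c\in F$.

The word $c^N$ is a permutation of the concatenation of the list $\gamma_{c,D}$. Hence $(c^N)^{m_c}$ splits into subsequences $y^{m_c}$, one for each entry $z$ of the list, with $y\sim z$. It remains to turn $y^m$ into $z^m$. After that, boundedly many factors have to be put in order.

Let $l=|z|$, and fix a letter-preserving bijection between the positions of $y$ and those of $z$. Suppose first that $l$ divides $m$. In pass $i\in\mathbb Z_l$, take from the $j$-th copy of $y$ the letter that corresponds to position $i+j\bmod l$ of $z$. These passes use every position once. Each produces a cyclic shift of $z^{m/l}$, which two further passes turn into $z^{m/l}$. For general $m$, move the fewer than $l$ remaining copies letter by letter. ∎

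## 5. Sliding Windows and One-Way Mappings

An SST can disregard the order in which its input traverses cycles. A one-way machine has to follow that order, and the letters it holds back act as counters. This makes the problem undecidable.

**Theorem 5.1.** *From a two-counter machine $\mathcal M$ one can construct a transducer $\mathcal T$ over $2^{\mathcal P}$ with the following properties.*

1. *If $\mathcal M$ is bounded, there is $k$ such that for every $\pi$, some sequential function $f$ of displacement at most $k$ satisfies $\mathcal T(f(x))=\mathcal T^\pi(x)$ for all $x$.*
2. *If $\mathcal M$ is unbounded, then for $\pi=(1\ 2)$ no simulation mapping from $\mathcal T^\pi$ to $\mathcal T$ has bounded discrepancy.*

*Consequently, existential window simulation, equivalence and symmetry are undecidable. So is the existence of a sequential, or of a rational, simulation mapping.*

The gap between the two cases makes the result insensitive to the precise definition of a window. We first prove a version for languages.

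**Lemma 5.2.** *From $\mathcal M$ one can construct regular languages $L_1,L_2\subseteq\Gamma^*$ with the following properties.*

1. *If $\mathcal M$ is bounded, some total sequential function $g$ of bounded displacement maps $L_1$ into $L_2$.*
2. *If $\mathcal M$ is unbounded, then for every $k$ some $u\in L_1$ has no permutation in $L_2$ within discrepancy $k$.*

*Proof.* Let $\Gamma=\Delta\cup\{\#,a_1,a_2\}$. For an instruction $t$, put

$$\hat t=t\,a_1a_2,\qquad \check t=t\,a_1^{1-\delta_1(t)}a_2^{1-\delta_2(t)}.$$

A *plain block* for $t$ is a word in $\#\,\hat t\,\hat t^{\,*}$. A *counting block* for $t$ is a word in $\#\,\check t\,\hat t^{\,*}$. The language $L_1$ consists of the concatenations of plain blocks along a path. The language $L_2$ consists of the words

$$(\text{counting blocks for }t_1,\dots,t_j)\ \ a_1^{e_1}a_2^{e_2}\ \ (\text{plain blocks for }t_{j+1},\dots,t_n),$$

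where $t_1\cdots t_n$ is a path and either $j=n$ or $t_{j+1}$ is not enabled at $\boldsymbol e=(e_1,e_2)$. Both languages are regular.

In a word of $L_1$, each $a_i$ occurs as often as all instruction letters together. So if a word of $L_2$ is a permutation of a word of $L_1$, then

$$\boldsymbol e=\delta(t_1)+\dots+\delta(t_j).\tag{2}$$

*Part 1.* Let $\beta$ bound the counters. The function $g$ reads its input in pieces $\#\hat t$ and $\hat t$, and keeps the current counter vector $\boldsymbol e$ in its state. While the input follows a legal path, it replaces each piece $\#\hat t$ by $\#\check t$ and copies each piece $\hat t$. It has then withheld exactly $e_i$ copies of $a_i$.

As soon as it meets an instruction that is not enabled, a departure from the format of $L_1$, or the end of the input, it writes $a_1^{e_1}a_2^{e_2}$. It then copies the current piece and everything after it. Thus $g(u)\sim u$ for all $u$, and $g(L_1)\subseteq L_2$.

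To bound the displacement, match the $r$-th occurrence of each letter in $u$ with its $r$-th occurrence in $g(u)$. Before the release, every piece contains one $a_1$ and one $a_2$. So each letter is written at most $\beta+1$ pieces after it is read. After every piece, the lengths of input and output differ by at most $2\beta$. The displacement is therefore $O(\beta)$.

*Part 2.* Take a legal path $t_1\cdots t_n$ whose final counter values sum to at least $4(k+1)$. Let $u=\#\hat t_1^{\,2k+1}\cdots\#\hat t_n^{\,2k+1}$. Suppose that $v\in L_2$ is a permutation of $u$ within discrepancy $k$.

On any interval of positions, the numbers of occurrences of a letter in $u$ and in $v$ differ by at most $2k$. So $v$ contains $t_i$ somewhere in the interval occupied by the $i$-th block of $u$. Since $t_i\ne t_{i+1}$, these $n$ occurrences lie in $n$ distinct blocks of $v$. But $v$ has only $n$ letters $\#$. Hence $v$ follows the same path as $u$.

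By (2), $\boldsymbol e$ is the true counter vector after $j$ steps. The path is legal, so $j=n$. Thus the last $4(k+1)$ letters of $v$ contain no instruction. Any four consecutive letters of $u$ contain one. The discrepancy is therefore at least $k+1$, a contradiction. ∎

*Proof of Theorem 5.1.* Add four symbols $\triangleright,0,1,\dashv$ to $\Gamma$, and put

$$K_2=\triangleright\,10\,L_2\,01,\qquad K_1=\triangleright\,01\,L_1\,01\ \cup\ K_2.$$

Number the symbols $0,\dots,m$, giving $\triangleright$ the number $1$. A letter $S\subseteq\mathcal P=\{1,\dots,m\}$ stands for the symbol numbered $|S|$. Renaming processes does not change symbols. Our mappings inspect symbols and move whole letters, which is possible because they hold only boundedly many letters at a time.

The transducer $\mathcal T$ takes *branch* $1$ if its first input letter contains process $1$, and branch $2$ otherwise. It outputs $\emptyset$ before the first $\dashv$. From that position on, in branch $i$, it outputs $\mathcal P$ if the symbols before the first $\dashv$ form a word of $K_i$, and $\emptyset$ otherwise. The transducer $\mathcal T^\pi$ behaves in the same way, except that process $\pi(1)$ selects the branch.

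*Part 1.* The first letter of $x$ determines the branch $i$ of $\mathcal T^\pi$ and the branch $j$ of $\mathcal T$. If $i=j$, or if $x$ does not begin with $\triangleright01$, put $f(x)=x$. Otherwise write $x=\triangleright01\,u\,z$ with $u\in\Gamma^*$ as long as possible. Let $\bar z$ be $z$ with its first two letters exchanged if $z$ begins with $01{\dashv}$, and let $\bar z=z$ otherwise. Define

$$f(x)=\begin{cases}\triangleright01\,u\,\bar z&\text{if }(i,j)=(2,1),\\ \triangleright10\,g(u)\,z&\text{if }(i,j)=(1,2)\text{ and }u\in L_1,\\ \triangleright10\,g(u)\,\bar z&\text{if }(i,j)=(1,2)\text{ and }u\notin L_1.\end{cases}$$

This function is sequential and has bounded displacement. It leaves the first letter and the first $\dashv$ in place. In the first and third cases, both $\mathcal T^\pi(x)$ and $\mathcal T(f(x))$ consist of $\emptyset$ only. In the second, both switch to $\mathcal P$ exactly when $z$ begins with $01{\dashv}$.

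*Part 2.* Given $k$, take $u$ from Lemma 5.2(2). Let $x=\triangleright01\,u\,01{\dashv}$ with first letter $\{2\}$. Then $\mathcal T^\pi(x)$ contains exactly one $\mathcal P$. Suppose that $x'\sim x$ and $\mathcal T(x')\sim\mathcal T^\pi(x)$. Then $\dashv$ is last in $x'$, and the unique $\triangleright$ is first. So $\mathcal T$ takes branch $2$, and $x'=\triangleright10\,v\,01{\dashv}$ with $v\in L_2$. The discrepancy of $x$ and $x'$ thus exceeds $k$.

For the last assertion of the theorem, we check that a rational function with $f(x)\sim x$ has bounded discrepancy. Take a trim one-way machine for $f$. On a path from an initial state, the Parikh vector of the input minus that of the output depends only on the state reached, because any fixed accepting continuation must bring it to zero. This difference is therefore bounded. So is the difference in length, and hence so is the discrepancy. ∎

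## 6. Uniform Round Simulation

For a given round length, all nine relations $\prec_k^{\mu,\mu'}$ are decidable. For an unknown round length, the four that do not involve $\mathsf u$ are decidable, and the uniform case was left open [AA23]. We settle the remaining five.

**Theorem 6.1.** *Let $\mu=\mathsf u$ or $\mu'=\mathsf u$. Then it is undecidable whether there exists $k$ with $\mathcal T_1\prec_k^{\mu,\mu'}\mathcal T_2$. The same holds for the corresponding equivalence and symmetry problems. In particular, the least round length has no computable bound.*

### 6.1. Encoding a Tiling in a Permutation

A uniform permutation puts a second linear order on the positions of a round. As is well known, two orders can describe a grid, listed by rows and by columns. Here each transducer sees only one of the orders, and neither knows where a round ends. We let the input perform spot checks on the permutation, and we store the tiles in the permutation itself.

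A *tiling system* has tiles $\Theta=\{0,\dots,d-2\}$ with $d\ge3$, relations $H,V\subseteq\Theta^2$, and subsets $\mathrm{East},\mathrm{North}\subseteq\Theta$. Tiles related by $H$ agree on membership in North, and tiles related by $V$ agree on membership in East.

A *tiling* assigns a tile $\theta(i,j)$ to each cell of a rectangle $0\le i<a$, $0\le j<b$. It has $\theta(0,0)=0$, and respects $H$ horizontally and $V$ vertically. East tiles appear exactly in the last column, and North tiles exactly in the last row. The existence of a tiling is undecidable, by the standard encoding of halting computations [vEB97].

Positions are numbered from $0$. Let $\Omega$ be the alphabet of subsets of the flags $\langle,\ \rangle,\ L,X,Y,Z,W$ that do not contain both brackets. A letter flagged $L$ is a *leader*. A word is *bracketed* if $\langle$ occurs exactly on its first letter and $\rangle$ exactly on its last.

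A *test* is a bracketed word, of length divisible by $d$, whose leaders are at exactly the positions divisible by $d$. Each of $X$ and $Z$ marks one leader. The flags $Y$ and $W$ mark the next leader after $X$ and after $Z$, respectively, and are absent if there is none.

In any word, let the *tile* of a letter be its position modulo $d$. Let $p{\uparrow}$ be the next leader after the letter $p$. A bracketed word is *approved* if $X$ occurs once, each of $Y,Z,W$ occurs at most once, and the following hold.

1. $\mathrm{tile}(X)\in\Theta$.
2. If $\mathrm{tile}(X)\notin\mathrm{East}$, then $Y$ occurs and $(\mathrm{tile}(X),\mathrm{tile}(Y))\in H$.
3. If $\mathrm{tile}(X)\notin\mathrm{North}$, then $X{\uparrow}$ exists and $(\mathrm{tile}(X),\mathrm{tile}(X{\uparrow}))\in V$.
4. If $\mathrm{tile}(X)\notin\mathrm{East}\cup\mathrm{North}$ and $Z$ marks $X{\uparrow}$, then $Y{\uparrow}$ exists and $W$ marks it.

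The languages Test and Appr of tests and of approved words are regular.

**Lemma 6.2.**

1. *If a tiling exists, there are a multiple $k$ of $d$ and a permutation $\tau$ of the $k$ offsets such that $\tau(0)=0$ and $\tau(y)$ is approved for every test $y$ of length divisible by $k$.*
2. *If $d$ divides $k$ and some $\tau$ makes every test of length $k$ approved, then a tiling exists.*

*Proof.* (1) Put $k=dab$, and divide a round into groups of $d$ consecutive positions. Group number $ja+i$ represents the cell $(i,j)$. Let $\tau$ move it to group number $ib+j$, and exchange the offsets $0$ and $\theta(i,j)$ inside it. The leader of the cell then has tile $\theta(i,j)$.

The first position is fixed because $\theta(0,0)=0$. The last is fixed because $d-1\notin\Theta$. So $\tau(y)$ is bracketed. Before the permutation, the leader after cell $(i,j)$ is $(i+1,j)$, unless the tile is in East. After the permutation it is $(i,j+1)$, unless the tile is in North. Conditions 1–4 follow. They involve only cells in the round that contains $X$, so they hold however many rounds the test spans.

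(2) Approved words are bracketed, so $\tau(0)=0$. For a leader position $p$, let $\mathrm{tile}(p)=\tau(p)\bmod d$. Let $r(p)=p+d$, and let $s(p)$ be the leader position with the next larger value of $\tau$, whenever these exist. Placing $X$ on $p$, and $Z$ on $s(p)$ if it exists, shows the following.

- The tile of $p$ is in $\Theta$.
- If it is not in East, then $r(p)$ exists and its tile is $H$-related to that of $p$.
- If it is not in North, then $s(p)$ exists and its tile is $V$-related to that of $p$.
- If it is in neither, then $r(s(p))=s(r(p))$.

Start at position $0$, whose tile is $0$, and follow $r$ to the first East tile. This gives a row. Either all of its tiles are in North, or none is. In the second case, applying $s$ gives another row of the same length: it is linked by $r$, and only its last tile is in East. Since $s$ increases $\tau$, repeating this step ends with a North row. The rows form a tiling. ∎

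### 6.2. Proof of Theorem 6.1

Tests need not be aligned with rounds. We deal with this by letting a permutation expose any misalignment. Call a word over $\Omega$ *broken* if its first letter carries $\langle$ and its sequence of brackets is not in $(\langle\,\rangle)^*$. Put

$$K_2=\mathrm{Appr}^+\cup\mathrm{Broken},\qquad K_1=\mathrm{Test}^+\cup K_2.$$

Every word of $K_1$ begins with a letter that carries $\langle$.

Let $\mathcal P=\{1,\dots,m\}$ with $m=|\Omega|+1$. Sets of sizes $1,\dots,m-1$ stand for the letters of $\Omega$, and $\emptyset$ is an end marker. As before, $\mathcal T$ takes branch $1$ if its first letter contains process $1$, and branch $2$ otherwise.

In branch $i$, the transducer *accepts* $x$ if $x$ contains $\emptyset$ and the letters before the first $\emptyset$ spell a word of $K_i$. It copies its input, except that in an accepted word it replaces every $\emptyset$ by $\mathcal P$. The transducer $\mathcal T^\pi$ differs only in that $\pi(1)$ selects the branch.

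**If a tiling exists, then $\mathcal T^\pi\prec_k^{\mathsf u,\mathsf u}\mathcal T$ for all $\pi$.** Take $k$ and $\tau$ from Lemma 6.2(1), and let $x$ have length divisible by $k$. It suffices to find a permutation $\tau'$ of the offsets such that $\mathcal T$ accepts $\tau'(x)$ exactly when $\mathcal T^\pi$ accepts $x$. Then $\mathcal T(\tau'(x))=\tau'(\mathcal T^\pi(x))$.

The identity works unless the two transducers take different branches and $x=u\,\emptyset\,z$ with $u$ spelling a word of $\mathrm{Test}^+\setminus K_2$. In that situation there are three cases.

*Case 1: $\mathcal T^\pi$ takes branch 2.* It does not accept $x$. Exchange offsets $0$ and $1$. The first letter no longer carries $\langle$, so $\mathcal T$ does not accept in either branch.

*Case 2: $\mathcal T^\pi$ takes branch 1, and every test in $u$ has length divisible by $k$.* Apply $\tau$. The first letter and the first $\emptyset$ stay in place, and $u$ becomes a word of $\mathrm{Appr}^+$. Both transducers accept.

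*Case 3: $\mathcal T^\pi$ takes branch 1, and some test in $u$ ends inside a round.* Let $p$ be the last position of the first such test. Exchange the offsets of $p$ and $p+1$. These offsets are $-1$ and $0$ modulo $d$, and neither is offset $0$. So the first letter stays in place, and the first $\emptyset$ does not move to the right.

The letters before position $p$ are permuted among themselves. Their brackets keep their order, since two of these brackets are adjacent only across a round boundary. Position $p$ now holds $\emptyset$ or a letter carrying $\langle$. So the bracket sequence before the first $\emptyset$ either equals $(\langle\,\rangle)^n\langle$ or begins with $(\langle\,\rangle)^n\langle\,\langle$, for some $n$. The word is broken, and both transducers accept.

**If $\mathcal T^\pi\prec_k^{\mu,\mu'}\mathcal T$ for $\pi=(1\ 2)$, then a tiling exists.** Passing to a multiple, assume that $d$ divides $k$. Let $u$ spell the concatenation of all tests of length $k$, with a first letter that contains process $2$ but not process $1$. For $x=u\,\emptyset^k$ we have $\mathcal T^\pi(x)=u\,\mathcal P^k$. Let $x'$ be the word given by the simulation.

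Every mode implies mode $\mathsf s$. So the last round of $x'$ is $\emptyset^k$ and the last round of $\mathcal T(x')$ is $\mathcal P^k$. Hence $\mathcal T$ accepts $x'$.

We claim that $x'=\tau(u)\,\emptyset^k$ for some permutation $\tau$ of the offsets. If $\mu=\mathsf u$, this is the definition. If $\mu'=\mathsf u$, then $\mathcal T(x')=\tau(u)\,\mathcal P^k$ for some $\tau$. The letters of $\tau(u)$ differ from $\mathcal P$, so they were copied from $x'$.

Since $x'$ is accepted, its first letter carries $\langle$. Thus $\tau(0)=0$, and $\mathcal T$ takes branch $2$. Every round of $\tau(u)$ starts with $\langle$ and has exactly one other bracket, namely $\rangle$. So $\tau(u)$ is not broken, and it lies in $\mathrm{Appr}^+$. Its approved factors start at the flags $\langle$, so they are its rounds. Lemma 6.2(2) gives a tiling.

The two implications prove all three undecidability claims. A computable bound on $k$ would reduce these problems to their decidable versions with $k$ given. ∎

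## 7. From Full to Partial Commutation

In a concurrent system, only some pairs of actions may be exchanged. Let $I$ be an irreflexive symmetric relation on $\Sigma$. Write $u\equiv_I v$ if $v$ is obtained from $u$ by exchanging adjacent letters related by $I$. We call $I$ *transitive* if its reflexive closure is transitive. An *$I$-reordering* from $L_1$ to $L_2$ is a function $f:L_1\to L_2$ with $f(u)\equiv_I u$.

**Theorem 7.1.** *Fix $(\Sigma,I)$, and consider regular languages $L_1,L_2$ given by NFAs.*

1. *If $I$ is transitive, then a continuous $I$-reordering exists if and only if a regular one does. This is decidable in coNEXP.*
2. *If $I$ is not transitive, then the existence of an $I$-reordering is undecidable for every class of functions between the rational and the continuous ones.*

*Proof of (1).* The alphabet splits into classes of pairwise commuting letters. A *segment* of a word is a maximal factor within one class. Two words are equivalent exactly when they have equally many segments and corresponding segments are permutations of each other. Let $\mathcal A,\mathcal B$ recognize $L_1,L_2$, weighted by Parikh vectors.

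A *type* $(\Gamma,s,s',M)$ consists of a class $\Gamma$, states $s,s'$ of $\mathcal A$, and a set $M$ of pairs of states of $\mathcal B$. A *$K$-witness* for it is a nonempty run $\rho$ of $\mathcal A$ over $\Gamma$, from $s$ to $s'$, such that every run of $\mathcal B$ that $K$-covers $\rho$ has its pair of endpoints in $M$. A type is *persistent* if it has a $K$-witness for every $K$. A $(K+1)$-witness is a $K$-witness, and there are finitely many types. So there is $K_0$ such that every type with a $K_0$-witness is persistent.

A *refutation* is a sequence of persistent types $(\Gamma_j,s_{j-1},s_j,M_j)$ for $1\le j\le n$, where $n\ge0$, such that:

- consecutive classes are distinct;
- $s_0$ is initial and $s_n$ is accepting;
- the composition of $M_1,\dots,M_n$ relates no initial state of $\mathcal B$ to an accepting one.

Suppose there is no refutation. Let $\rho_1\cdots\rho_n$ be an accepting run of $\mathcal A$, cut into segments. Let $M_j$ consist of the endpoint pairs of the runs that $K_0$-cover $\rho_j$. The resulting types are persistent. Hence $\mathcal B$ has an accepting run $\sigma_1\cdots\sigma_n$ in which each $\sigma_j$ $K_0$-covers $\rho_j$.

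For states $p,q$ of $\mathcal B$, let $g_{pq}$ be the SST of Lemma 4.4 for $K_0$, with $p$ as the initial state and $q$ as the accepting state. Annotate the input with an accepting run of $\mathcal A$, and with states $p_0,\dots,p_n$ at the segment boundaries. Require that $p_0$ is initial, $p_n$ is accepting, and $g_{p_{j-1}p_j}$ is defined on $\rho_j$. This is a rational relation with domain $L_1$, so a rational function selects an annotation. An SST then applies the indicated function to each segment and concatenates the labels of the results. This is a regular $I$-reordering.

Now suppose there are both a refutation of length $n$ and a continuous $I$-reordering $f$. For each choice of boundary states $p_0,\dots,p_n$ and supports $D_1,\dots,D_n$, consider the words accepted by $\mathcal B$ through a run of $n$ segments with these data. These are finitely many regular languages. Let $h$ recognize their preimages under $f$, and take $K$ from Lemma 4.2.

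Choose a $K$-witness for each type of the refutation, and rearrange it by that lemma into $\rho_j'$. Let $\sigma_1\cdots\sigma_n$ be an accepting run of $\mathcal B$ on the image under $f$ of the label of $\rho_1'\cdots\rho_n'$. Pumping a heavy cycle in $\rho_j'$ preserves the value of $h$. So the images of the pumped words have runs whose $j$-th segment has the same support as $\sigma_j$. By Lemma 4.3, $\sigma_j$ $K$-covers $\rho_j'$, and its endpoints lie in $M_j$. This holds for all $j$, which contradicts the last condition on refutations.

Finally, a shortest refutation has at most exponential length. It never needs to repeat the combination of a class, a state of $\mathcal A$ and a set of reachable states of $\mathcal B$. Persistence of a type is in NEXP by formula (1), restricted to nonempty runs of $\mathcal A$ over $\Gamma$ from $s$ to $s'$, and to runs of $\mathcal B$ with endpoints outside $M$. So the existence of a refutation is in NEXP.

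*Proof of (2).* There are distinct letters $a,b,c$ such that $c$ commutes with $a$ and $b$, while $a$ and $b$ do not commute. Words over these letters are equivalent exactly when they have the same projection to $\{a,b\}$ and the same number of $c$'s. Identify the instructions of a machine $\mathcal M$, and one further symbol $\circ$, with distinct words of equal length over $\{a,b\}$.

Put $\delta_+=\delta_1+\delta_2$. For $\phi\in\{\delta_1,\delta_2,\delta_+\}$, write $[t_1\cdots t_j]_\phi=t_1c^{1-\phi(t_1)}\cdots t_jc^{1-\phi(t_j)}$. Let $L_1$ consist of the words $t_1c\cdots t_nc\,(\circ c)^m$, where $t_1\cdots t_n$ is a path. Let $L_2=E\cup G\cup S$, where these regular languages consist of the following words, again over all paths.

- $E$: the words $[t_1\cdots t_j]_{\delta_i}\,c^e\,t_{j+1}c\cdots t_nc\,(\circ c)^m$, where either $t_{j+1}$ decrements counter $i$ and $e=0$, or $t_{j+1}$ zero-tests counter $i$ and $e>0$.
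- $G$: the words $[t_1\cdots t_n]_{\delta_+}(\circ cc)^m c^e$ with $e\ge0$.
- $S$: the words $[t_1\cdots t_n]_{\delta_+}(\circ cc)^l(\circ c)^e$ with $e\ge1$.

Count the $c$'s. A word of $L_1$ is equivalent to a word of $E$ exactly when its path is illegal. If its path is legal and the final counters sum to $\nu$, it is equivalent to a word of $G$ exactly when $m\le\nu$, and to a word of $S$ exactly when $m>\nu$.

Suppose $\mathcal M$ is bounded. A one-way machine guesses whether the path is illegal and, if so, which counter its first illegal instruction concerns. It verifies the guess by keeping the counters in its state, and writes the corresponding word of $E$, $G$ or $S$. This is a rational $I$-reordering.

Suppose $\mathcal M$ is unbounded and $f$ is a continuous $I$-reordering. Take a DFA for $f^{-1}(G)$, and a legal path whose value $\nu$ exceeds its number of states. For this path, the DFA accepts the word with $m=\nu$ and rejects all words with $m>\nu$. Pumping the suffix $(\circ c)^\nu$ gives a contradiction. ∎

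## 8. Conclusion and Open Questions

The existence of a finite-state reordering is decidable when the machine may use registers or revisit its input. In that case a simple machine does whatever any continuous function can. Sliding windows and one-way machines lead to undecidability, as does using one permutation for all rounds. So both features of the definition in [AA23] matter for decidability: rounds have fixed boundaries, and they are permuted independently.

Our results concern finite words. For infinite words, one may let the round length depend on the word, as in [AY23], and our methods do not decide containment in that setting. Corollary 4.6 treats only one of the four cost semantics of [ADS25]. Finally, Dickson's lemma gives no useful bound on the synthesized SST, and it would be valuable to know how many states and registers it needs.
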